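\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cut}{\operatorname{Cut}}

\title[Triangle comparison for arbitrary reference surfaces]
{Triangle comparison for radial curvature with an arbitrary reference surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Alexandrov-Toponogov comparison theorem for a pointed manifold whose
radial curvature is bounded below by that of an arbitrary surface of revolution,
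with no hypothesis on cut loci. The base of the comparison triangle is a geodesic
which is shortest within the triangle domain, and the angle at the base point is
compared for a suitably chosen geodesic between the other two vertices. Neither
modification of the usual statement can be avoided. The resulting hinge inequality
is optimal for every reference surface and in every dimension. We also determine
the reference surfaces for which the usual statement always holds, and we show
that finite total curvature of the reference surface implies finite topological
type.
\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov-Toponogov comparison theorem (ATCT for short) turns a lower
curvature bound into information on large triangles. Its known versions for radial
curvature carry a second hypothesis, which concerns the cut loci of the reference
surface. In this paper we find out what is true without that hypothesis.

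Let $(\tM,\tilde o)$ be a smooth complete surface of revolution, homeomorphic to
the plane or the sphere, with metric
\[
dr^2+f(r)^2d\theta^2,\qquad 0<r<\ell\le\infty,
\]
and curvature $K=-f''/f$. A complete connected pointed Riemannian manifold $(M,o)$
of dimension $n\ge2$ is {\it referred} to $(\tM,\tilde o)$ if, along each unit
speed minimizing geodesic $\gamma$ from $o$, all planes containing $\gamma'(t)$
have sectional curvature at least $K(t)$. Write
$\tM^+=\{0\le\theta\le\pi\}$ and, for $p\in M$, $\tilde p=(d(o,p),0)$. The usual
form of ATCT says that a triangle $\triangle opq$ with minimizing sides has a
comparison triangle in $\tM^+$, with minimizing sides of the same lengths, whose
base is no farther from $\tilde o$ and whose three angles are no larger.

Abresch \cite{A} treated nonpositively curved $\tM$. Itokawa, Machigashira and
Shiohama \cite{IMS} proved ATCT when $\Int(\tM^+)$ contains no cut point of
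$\tilde p$, as on von Mangoldt surfaces. Kondo and Tanaka \cite{KT} proved it for
triangles narrower than a sector with no pair of cut points. Innami, Shiohama and
Uneme \cite{ISU} allowed cut points in $\Int(\tM^+)$, provided that none of them
corresponds to a local maximum of $d(o,\cdot)$ on an ellipsoid in $M$ with foci $o$
and $p$. The most general result we know is due to Hebda and Ikeda \cite{HI}: the
usual form holds for all triangles $\triangle opq$ in $M$ if and only if a Hessian
comparison holds and no minimizing geodesic of $M$ has what they call a bad
encounter with a cut locus in $\tM$. When bad encounters occur, their theorem
provides no comparison.

Our theorems apply to all $M$ and $\tM$. A {\it model triangle} consists of two
meridian segments from $\tilde o$ and a geodesic $\tilde\sigma$, its base, joining
their ends. Its angle at $\tilde o$ is the angle swept out by $\tilde\sigma$. We
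call it {\it taut} if $\tilde\sigma$ is shortest among the curves with the same
ends {\it which stay in the triangle domain}. Precise definitions are in \S2.
Throughout, $p,q\in M\smallsetminus\{o\}$ are distinct, $a=d(o,p)$, $b=d(o,q)$,
and $T(x,y)$ is a minimizing segment from $x$ to $y$. We assume that
$d(o,\cdot)<\ell$, which excludes only a rigid case (Remark \ref{trivial}).

\begin{thm}[The Alexandrov convexity]\label{main1}
Let $(M,o)$ be referred to $(\tM,\tilde o)$, and let $\sigma:[0,c]\to M$ be any
unit speed geodesic from $p$ to $q$ with $c<a+b$. Then there is a taut triangle
$\triangle\tilde o\tilde p\tilde q$ with side lengths $a,b,c$ whose base satisfies
\begin{equation}\label{convex}
d(\tilde o,\tilde\sigma(t))\le d(o,\sigma(t)),\qquad 0\le t\le c.
\end{equation}
For all choices of $T(o,p)$ and $T(o,q)$, the angles they make with $\sigma$
satisfy
\begin{equation}\label{base}
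\angle opq\ge\angle\tilde o\tilde p\tilde q,\qquad
\angle oqp\ge\angle\tilde o\tilde q\tilde p.
\end{equation}
\end{thm}

\begin{thm}[The Toponogov comparison theorem]\label{main2}
Let $(M,o)$ be referred to $(\tM,\tilde o)$, and let $T(o,p)$ and $T(o,q)$ make an
angle $\angle poq<\pi$. Then there are a geodesic $\sigma$ from $p$ to $q$, of
length $c<a+b$, and a taut triangle in $\tM^+$ with side lengths $a,b,c$, which
satisfy \eqref{convex}, \eqref{base} and
\begin{equation}\label{apex}
\angle poq\ge\angle\tilde p\tilde o\tilde q.
\end{equation}
\end{thm}

Whenever the usual form of ATCT holds, for instance under the hypotheses of
\cite{ISU} or \cite{HI}, the triangle we construct for a minimizing $\sigma$ is a
usual comparison triangle (Remark \ref{agree}). In general one can require neither
that $\tilde\sigma$ be minimizing (Theorem \ref{char}), nor that $\sigma$ in
Theorem \ref{main2} be minimizing (Example \ref{tube}). The latter does no harm in
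estimating distances, since $d(p,q)\le c$.

For $0<\alpha<\pi$ let $D(a,b,\alpha)$ be the supremum of the base lengths of taut
triangles with meridian sides $a,b$ and angle at most $\alpha$ at $\tilde o$. This
function depends only on $\tM$.

\begin{cor}[The optimal hinge inequality]\label{hinge}
If $(M,o)$ is referred to $(\tM,\tilde o)$ and $0<\angle poq<\pi$, then
\[
d(p,q)\le D(a,b,\angle poq).
\]
Fix $n\ge2$. If an upper semicontinuous function $D'(a,b,\alpha)$, nondecreasing
in $\alpha$, gives such a bound for all $n$-manifolds referred to $\tM$, then
$D'\ge D$.
\end{cor}

We can also say exactly when the curvature bound alone gives the usual form.

\begin{thm}\label{char}
Fix $\tM$, $n\ge2$ and $\tilde p=(a,0)$ with $0<a<\ell$. The following are
equivalent.
\begin{enumerate}
\item $\Cut(\tilde p)\cap\Int(\tM^+)=\emptyset$.
\item In every $n$-manifold $(M,o)$ referred to $(\tM,\tilde o)$, every geodesic
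triangle $\triangle opq$ with $d(o,p)=a$ has a minimizing comparison triangle
satisfying \eqref{convex}, \eqref{base} and \eqref{apex}.
\item Every such $\triangle opq$ has a minimizing comparison triangle satisfying at
least one of the three inequalities in \eqref{base} and \eqref{apex}.
\end{enumerate}
\end{thm}

The implication from (1) to (2) is known (\cite{IMS}, \cite{ISU}, \cite{HI}); the
new part is the converse. Many surfaces satisfying (1) for all $a$ are constructed
in \cite{TASY}.

As an application we consider noncompact manifolds. Suppose that $\tM$ has finite
total curvature. Then $M$ is known to have finite topological type if, in addition,
some sector of $\tM$ has no pair of cut points \cite{KT}, or the total curvature is
less than $2\pi$ \cite{TK}. Theorem \ref{main2} removes these additional
assumptions and weakens the main one.

\begin{cor}\label{finite}
Let a noncompact $n$-manifold $(M,o)$ be referred to a noncompact $(\tM,\tilde o)$
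with $\Lambda:=\sup f'<\infty$. Then $M$ is homeomorphic to the interior of a
compact manifold with boundary, and has at most $2\Lambda^{n-1}$ ends. This applies
to every $\tM$ of finite total curvature.
\end{cor}

Here is the plan of the proof. The reference curve of \cite{ISU} records the
distances from $o$ and $p$, and so depends on the global distance from $\tilde p$
in $\tM$. We use no such distance. A {\it shadow} of a curve $\gamma$ from $p$ to
$q$ is a curve of speed at most one in the model, which begins and ends at the same
heights as $\gamma$ and is never higher. Let $\Theta(\gamma)$ be the largest angle
swept out by a shadow. A local extension lemma shows that the widest shadows of a
geodesic are geodesics, which gives Theorem \ref{main1}. The same lemma shows that
$\Theta$ does not increase when a short arc of $\gamma$ is replaced by its chord.
Shortening $T(p,o)\cup T(o,q)$ then gives Theorem \ref{main2}. Shadows are a
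variant of Alexandrov's development of a curve, and chord replacement is the step
of Birkhoff's shortening process. The extension lemma is modelled on the
Kirszbraun theorem for constant curvature bounds (\cite{LS}, \cite{AKP}).

In \S2 we fix notations and state two further theorems. The extension lemma is
proved in \S3, and shadows are studied in \S4. Theorems \ref{main1} and
\ref{main2} are proved in \S5. In \S6 we realize taut triangles in manifolds and
deduce Corollary \ref{hinge}. In \S7 we prove Theorem \ref{char} and give the
example, and in \S8 we prove Corollary \ref{finite}. For standard comparison
geometry see \cite{CE}, and for surfaces of revolution see \cite{SST}.

\section{Notations and statements}

We write $\rho=d(o,\cdot)$. Geodesics have unit speed. A {\it geodesic triangle}
$\triangle opq$ in $M$ has three minimizing sides. A {\it minimizing triangle} in
$\tM^+$ has vertices $\tilde o$, $\tilde p=(a,0)$, $\tilde q=(b,\omega)$ with
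$0\le\omega\le\pi$, and sides which lie in $\tM^+$ and are minimizing in $\tM$. It
is a {\it minimizing comparison triangle} of $\triangle opq$ if corresponding
sides have equal lengths.

Let $\hM=(0,\ell)\times\mathbb R$, with metric $dr^2+f^2d\theta^2$, be the
universal cover of $\tM$ with its vertices removed. We call $r$ the height, and we
call translations in $\theta$ rotations. A {\it model triangle} with side lengths
$a,b,c$ is given by a geodesic $\tilde\sigma:[0,c]\to\hM$ from $\tilde p=(a,0)$ to
$\tilde q=(b,\omega)$, where $\omega\ge0$. Its {\it apex angle} is
$\angle\tilde p\tilde o\tilde q:=\omega$. Its domain
$\Delta\subset\hM\cup\{\tilde o\}$ is the union of the meridian segments from
$\tilde o$ to the points of $\tilde\sigma$. It is {\it taut} if no curve in
$\Delta$ from $\tilde p$ to $\tilde q$ has length less than $c$. When
$\omega\le\pi$ we regard $\Delta$ as a subset of $\tM^+$.

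If $\omega=0$, the base lies in a meridian. If $\omega>0$, then $\theta$ increases
strictly along the base, by the Clairaut relation. The domain $\Delta$ is locally
convex away from $\tilde o$, and also at $\tilde o$ if $\omega<\pi$. Hence a
shortest curve in $\Delta$ is a geodesic if it misses $\tilde o$ or if
$\omega<\pi$. In particular, a taut triangle with $\omega<\pi$ has $c<a+b$.

We use two elementary facts.
\begin{enumerate}
\item[(F1)] If a curve of length $L$ in $\hM$ joins $(a,0)$ to $(b,\omega)$ and
$0\le\omega'<\omega$, then a curve of length less than $L$ joins $(a,0)$ to
$(b,\omega')$.
\item[(F2)] In $\tM$, the distance $d((a,0),(b,\omega))$ is strictly increasing in
$\omega\in[0,\pi]$.
\end{enumerate}
For (F1), multiply the $\theta$-coordinate by $\omega'/\omega$. For (F2), see
\cite[Lemma 7.3.2]{SST} or \cite[\S3]{ISU}.

The next theorem shows that taut triangles are the right comparison objects. All
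our optimality statements about them come from it.

\begin{thm}\label{realize}
Let $\Delta$ be a taut triangle with side lengths $a,b,c$ and apex angle in
$(0,\pi)$, and let $n\ge2$. Then there are pointed manifolds $(M_j,o_j)$,
diffeomorphic to $S^n$ and referred to $(\tM,\tilde o)$, and geodesic triangles
$\triangle o_jp_jq_j$ with $d(o_j,p_j)=a$, whose side lengths and angles converge
to those of $\Delta$.
\end{thm}

We also obtain a criterion for the usual form of ATCT which involves only one
triangle in $\tM$, and nothing about $M$ beyond the curvature bound.

\begin{thm}\label{one}
Let $(M,o)$ be referred to $(\tM,\tilde o)$. Suppose that $\triangle opq$ has a
minimizing comparison triangle with no cut point of $\tilde p$ in the interior of
its domain. Then $\triangle opq$ has a minimizing comparison triangle satisfying
\eqref{convex}, \eqref{base} and \eqref{apex}.
\end{thm}

\begin{rem}\label{trivial}
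The cases left out of our statements need no argument. If $\rho$ attains the value
$\ell<\infty$, then $M$ is isometric to the rotationally symmetric $n$-sphere with
warping function $f$ (\cite{IMS0}; see \cite[\S5]{ISU}). If $\angle poq=\pi$, then
$T(p,o)\cup T(o,q)$ is a geodesic of length $a+b$. Any geodesic of that length from
$p$ to $q$ satisfies \eqref{convex} and \eqref{base} with the degenerate triangle
of apex angle $\pi$ whose base passes through $\tilde o$.
\end{rem}

\section{Short geodesics and an extension lemma}

In \S\S3--5 the manifold $(M,o)$ is referred to $(\tM,\tilde o)$, and $|xy|$ denotes
distance in $M$ or in $\hM$. Put $F(r)=\int_0^rf$. Then $\Hess F(r)$ is $f'(r)$
times the metric of $\hM$. So if $u=r\circ\tilde\sigma$ and $v=\rho\circ\sigma$
for geodesics $\tilde\sigma$ in $\hM$ and $\sigma$ in $M\smallsetminus\{o\}$, we have
\begin{equation}\label{hess}
(F\circ u)''=f'(u),\qquad (F\circ v)''\le f'(v).
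\end{equation}
The inequality is the Hessian comparison theorem, which uses only radial planes. It
holds everywhere in the support sense, by Calabi's support functions
$\varepsilon+d(\gamma(\varepsilon),\cdot)$, where $\gamma=T(o,\sigma(t))$.

\begin{lem}\label{slope}
For each compact interval $J\subset(0,\ell)$ there is a $\delta>0$ with the
following property. Let $\sigma$ and $\tilde\sigma$ be geodesics in $M$ and $\hM$,
defined on $[0,s]$ with $s\le\delta$, such that $v$ and $u$ take values in $J$.
Suppose $u(0)\le v(0)$ and $u(s)>v(s)$. Then
\[
u'(s)>\langle\sigma'(s),\xi\rangle
\]
for the terminal tangent vector $\xi$ of every $T(o,\sigma(s))$.
\end{lem}

\begin{proof}
Choose $k>0$ such that $|f''|\le k^2f$ and $|f'|\le kf$ on $J$, and let
$\delta<\pi/(4k)$. Let $t_0$ be the last zero of $w=F\circ u-F\circ v$. On
$(t_0,s)$ we have $w>0$, and $w''\ge-k^2w$ by \eqref{hess}. The maximum principle
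gives
\[
w(t)\le w(s)\frac{\sin k(t-t_0)}{\sin k(s-t_0)},\qquad t_0\le t\le s.
\]
Put $A=\langle\sigma'(s),\xi\rangle$. By the first variation formula,
$v(s-h)\le v(s)-hA+o(h)$ as $h\downarrow0$. Hence
\begin{align*}
f(u(s))u'(s)-f(v(s))A
&\ge\liminf_{h\downarrow0}\frac{w(s)-w(s-h)}h\\
&\ge k\,w(s)\cot k(s-t_0)\\
&>k\,w(s)\ge|f(u(s))-f(v(s))|.
\end{align*}
Since $|A|\le1$, it follows that $f(u(s))(u'(s)-A)>0$.
\end{proof}

The next lemma is the main step. Its conclusion involves a triangle
$\triangle xyz$ whose curvature we do not control. We get around this by moving $y$
only in a radial direction.

\begin{lem}\label{point}
Let $Q\subset M\smallsetminus\{o\}$ be compact and $m>0$. For all small $\delta>0$
the following holds. Suppose that $x,z\in Q$ and $\tilde x,\tilde z\in\hM$ satisfy
\begin{equation}\label{short}
m\le r(\tilde x)\le\rho(x),\qquad m\le r(\tilde z)\le\rho(z),\qquad
|\tilde x\tilde z|\le|xz|.
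\end{equation}
Then for every $y\in M$ with $|xy|+|yz|\le\delta$ there is a $\tilde y\in\hM$ with
\[
|\tilde x\tilde y|\le|xy|,\qquad|\tilde z\tilde y|\le|zy|,\qquad
r(\tilde y)\le\rho(y).
\]
\end{lem}

\begin{proof}
Take a compact interval $J\subset(0,\ell)$ whose interior contains
$J_0=[m,\max_Q\rho]$. Let $\delta<m$ be so small that Lemma \ref{slope} applies and
$J$ contains the $\delta$-neighborhood of $J_0$. We also take $2\delta$ less than
the injectivity radius of $M$ on $Q$ and the convexity radius of $\hM$ on
$r^{-1}(J_0)$.

If $x=z$, then $\tilde x=\tilde z$, and we take $\tilde y$ at distance $|xy|$
directly below $\tilde x$. Let $x\ne z$. By a limit argument we may assume
\begin{equation}\label{strict}
|\tilde x\tilde z|<|xz|.
\end{equation}
Indeed, two distinct points can be brought closer by a small rotation of one of
them or, if they lie on one meridian, by lowering the higher one.

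For $y$ in the compact set $E=\{y:|xy|+|yz|\le\delta\}$, put
\[
W(y)=\overline B(\tilde x,|xy|)\cap\overline B(\tilde z,|zy|),\qquad
G(y)=\min_{W(y)}r.
\]
We must show that $G\le\rho$ on $E$. If $y\ne x,z$, the two open balls meet by
\eqref{strict}, and by convexity $W(y)$ is the closure of their intersection. So $G$
is upper semicontinuous at $y$. The same is true at $x$, because
$W(x)=\{\tilde x\}$ and $\tilde x\in W(y)$ for $y$ near $x$, and likewise at $z$.
Thus $G-\rho$ attains its maximum at some $y\in E$. Suppose that this maximum is
positive. Then $y\ne x,z$.

Let $\tilde y$ be any lowest point of $W(y)$. We have
\[
r(\tilde y)>\rho(y)\ge\rho(x)-|xy|\ge r(\tilde x)-|xy|,
\]
and similarly for $z$. So $\tilde y$ is the lowest point of neither ball. The only
local minimum of $r$ on such a ball is its lowest point, and therefore $\tilde y$
lies on both boundary circles. Let $e_1,e_2$ be the gradients at $\tilde y$ of the
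distances from $\tilde x,\tilde z$. By \eqref{strict}, $e_1\ne-e_2$. The Lagrange
multiplier rule gives
\[
\nabla r=-\mu_1e_1-\mu_2e_2,\qquad\mu_1,\mu_2\ge0.
\]
Since $\nabla r\ne-e_1,-e_2$, the vectors $e_1,e_2$ are independent and
$\mu_1,\mu_2>0$. The numbers $B_i=\langle e_i,\nabla r\rangle$ satisfy
\begin{equation}\label{mult}
\begin{split}
\mu_1B_1+\mu_2B_2&=-1,\\
B_1+B_2&=-(\mu_1+\mu_2)(1+\langle e_1,e_2\rangle)<0.
\end{split}
\end{equation}

Let $\xi$ be the terminal tangent vector of a segment $T(o,y)$, and put
$y_s=\exp_y(s\xi)$. Let $A_1,A_2$ be the derivatives of $|xy_s|,|zy_s|$ at $s=0$.
Lemma \ref{slope}, applied to $T(x,y),T(\tilde x,\tilde y)$ and to
$T(z,y),T(\tilde z,\tilde y)$, gives
\begin{equation}\label{AB}
A_1<B_1,\qquad A_2<B_2.
\end{equation}
Hence $A_1+A_2<0$, and $y_s\in E$ for small $s>0$. By the choice of $y$,
\begin{equation}\label{upper}
G(y_s)\le G(y)+\rho(y_s)-\rho(y)\le G(y)+s.
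\end{equation}

Let $\tilde y_s$ be a lowest point of $W(y_s)$. By \eqref{upper}, these points
converge along a sequence $s\downarrow0$ to a lowest point of $W(y)$. Since
$\tilde y$ was arbitrary, we may take it to be this limit. Near $\tilde y$ the
distances from $\tilde x$ and $\tilde z$ are coordinates, and $r$ is a smooth
function $R$ of them. Its partial derivatives at $\tilde y$ are $-\mu_1,-\mu_2$, so
it is decreasing in both variables nearby. For small $s$ in our sequence,
\begin{align*}
G(y_s)=R(|\tilde x\tilde y_s|,|\tilde z\tilde y_s|)
&\ge R(|xy_s|,|zy_s|)\\
&=G(y)-(\mu_1A_1+\mu_2A_2)s+o(s).
\end{align*}
By \eqref{mult} and \eqref{AB} we have $-(\mu_1A_1+\mu_2A_2)>1$. This contradicts
\eqref{upper}.
\end{proof}

\begin{lem}\label{arc}
Let $Q$, $m$ and $\delta<m$ be as in Lemma \ref{point}. Let
$\gamma:[t_1,t_2]\to Q$ be a $1$-Lipschitz curve from $x$ to $z$, with
$t_2-t_1\le\delta$. Suppose that $\tilde x,\tilde z$ satisfy \eqref{short} and have
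heights at least $2m$. Then there is a $1$-Lipschitz curve
$\tilde\gamma:[t_1,t_2]\to\hM$ from $\tilde x$ to $\tilde z$ with
$r\circ\tilde\gamma\le\rho\circ\gamma$.
\end{lem}

\begin{proof}
Define $\tilde\gamma$ at the midpoint $t$ of $[t_1,t_2]$ by Lemma \ref{point} with
$y=\gamma(t)$, and repeat on each half. Every point obtained is within $\delta<m$
of $\tilde x$, so \eqref{short} holds at each step. We get a $1$-Lipschitz map on
the dyadic points, and extend it by continuity.
\end{proof}

\section{Shadows}

Fix $p$ and $q$. A $1$-Lipschitz curve $\gamma:[0,c]\to M$ from $p$ to $q$ is
{\it admissible} if $c<a+b$. A {\it shadow} of $\gamma$ is a $1$-Lipschitz curve
$\tilde\gamma:[0,c]\to\hM$ such that
\[
\tilde\gamma(0)=(a,0),\qquad r(\tilde\gamma(c))=b,\qquad
r\circ\tilde\gamma\le\rho\circ\gamma.
\]
Its {\it angle} is $\theta(\tilde\gamma(c))$. The curve $(\rho\circ\gamma,0)$ is a
shadow, and the heights of all shadows lie in the compact interval
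\begin{equation}\label{range}
[(a+b-c)/2,\ \max\rho\circ\gamma]\subset(0,\ell).
\end{equation}
By the Arzel\`a-Ascoli theorem, the angles of shadows have a maximum
$\Theta(\gamma)\ge0$. A shadow which attains it is called {\it widest}.

Every $1$-Lipschitz function $u\le\rho\circ\gamma$ with $u(0)=a$ and $u(c)=b$ is
the height of a shadow. The largest angle of a shadow with this height is
\[
I(u)=\int_0^c\frac{\sqrt{1-u'^2}}{f(u)}\,dt.
\]
Hence $\Theta(\gamma)=\max_uI(u)$.

For an admissible $\gamma$, let $\delta(\gamma)$ be the number $\delta$ chosen in
the proof of Lemma \ref{point} for $Q=\gamma([0,c])$ and $m=(a+b-c)/4$.

\begin{lem}\label{chord}
Let $\gamma$ be admissible and $0<t_2-t_1\le\delta(\gamma)$. Let $\gamma_1$ be
obtained from $\gamma$ by replacing $\gamma|_{[t_1,t_2]}$ with the unit speed
segment $T(\gamma(t_1),\gamma(t_2))$. Then $\Theta(\gamma_1)\le\Theta(\gamma)$.
\end{lem}

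\begin{proof}
Take a shadow of $\gamma_1$, and let $\tilde x,\tilde z$ be its points corresponding
to the ends of the new segment. They satisfy the hypotheses of Lemma \ref{arc}, by
\eqref{range}. Replace the part between them by the curve given by that lemma. The
result is a shadow of $\gamma$ with the same angle.
\end{proof}

\begin{lem}\label{lsc}
Let $\gamma_j:[0,c_j]\to M$ and $\gamma:[0,c]\to M$ be admissible, with
$c_j\downarrow c$. Extend them by the constant $q$, and suppose that
$\gamma_j\to\gamma$ uniformly. Then $\Theta(\gamma)\le\liminf\Theta(\gamma_j)$.
\end{lem}

\begin{proof}
Let $u$ be the height of a widest shadow of $\gamma$, extended by the constant $b$.
Put $\varepsilon_j=\sup|\rho\circ\gamma_j-\rho\circ\gamma|$ and
\[
u_j(t)=\max\{u(t)-\varepsilon_j,\ a-t,\ b-c_j+t\},\qquad0\le t\le c_j.
\]
Then $u_j\le\rho\circ\gamma_j$, $u_j(0)=a$ and $u_j(c_j)=b$, so
$I(u_j)\le\Theta(\gamma_j)$. On $[0,c]$ we have $u(t)\ge\max\{a-t,b-c+t\}$. Where
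this inequality is strict, $u_j=u-\varepsilon_j$ near $t$ for large $j$. Almost
everywhere on the remaining set, $|u'|=1$ and the integrand of $I(u)$ vanishes.
Fatou's lemma gives $I(u)\le\liminf I(u_j)$.
\end{proof}

\section{Proof of the comparison theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
The geodesic $\sigma$ is admissible. We show that any widest shadow $\tilde\sigma$
of $\sigma$ is the base of the required triangle.

\begin{ass}\label{geod}
Every widest shadow of $\sigma$ is a unit speed geodesic.
\end{ass}

Let $0<t_2-t_1\le\delta(\sigma)$, so that $|\sigma(t_1)\sigma(t_2)|=t_2-t_1$.
Suppose $|\tilde\sigma(t_1)\tilde\sigma(t_2)|<t_2-t_1$. This inequality survives a
small positive rotation of $\tilde\sigma|_{[t_2,c]}$. Lemma \ref{arc} joins
$\tilde\sigma|_{[0,t_1]}$ to the rotated piece and produces a shadow of larger
angle, which is impossible. So $\tilde\sigma$ is locally distance preserving, and
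the assertion follows.

\begin{ass}
The model triangle with base $\tilde\sigma$ is taut.
\end{ass}

This is clear if $\Theta(\sigma)=0$. Otherwise let $\eta$ be a shortest curve from
$\tilde p$ to $\tilde q$ in the domain $\Delta$, and suppose that its length is less
than $c$. As $c<a+b$, it misses $\tilde o$ and is a geodesic. It is different from
$\tilde\sigma$, so it meets $\tilde\sigma$ only at the ends, and transversally
there. Parameterize $\eta$ on $[0,c]$ with unit speed, except for a pause at its
midpoint. Put
\[
\beta=\theta\circ\eta-\theta\circ\tilde\sigma,\qquad
C=\{t\in[0,c]:r(\eta(t))\ge r(\tilde\sigma(t))\}.
\]
The set $C$ is closed. By transversality, $0$ and $c$ are isolated points of $C$,
and $\beta$ vanishes at both. At the other points of $C$ we have $\beta\ne0$, since
$\eta$ lies strictly below $\tilde\sigma$ on each intermediate meridian.

Let $t_1$ be the largest point of $C\smallsetminus\{c\}$ with $\beta(t_1)\le0$.
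Either $t_1=0$ or $\beta(t_1)<0$, so $C$ does not accumulate at $t_1$ from the
right. Let $t_2$ be the next point of $C$. Then $\beta(t_2)\ge0$. The two curves
have equal heights at $t_1$ and at $t_2$, and $\eta$ is the lower one in between.
Replace $\tilde\sigma|_{[t_1,t_2]}$ by $\eta|_{[t_1,t_2]}$, and rotate the pieces so
that they fit together. This gives a shadow of $\sigma$ with angle
\[
\Theta(\sigma)+\beta(t_2)-\beta(t_1).
\]
Therefore $\beta(t_1)=\beta(t_2)=0$, that is, $t_1=0$ and $t_2=c$. But then $\eta$
is a widest shadow with a pause, contrary to Assertion \ref{geod}. So the triangle
is taut.

Inequality \eqref{convex} is part of the definition of a shadow. For any $T(o,p)$,
it combines with the first variation formula to give
\[
a-t\cos\angle\tilde o\tilde p\tilde q+o(t)\le\rho(\sigma(t))
\le a-t\cos\angle opq+o(t).
\]
This proves \eqref{base} at $p$, and the same argument applies at $q$.
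\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\alpha=\angle poq$. The triangle just constructed has apex angle
$\Theta(\sigma)$. So it suffices to find an admissible geodesic $\sigma$ with
$\Theta(\sigma)\le\alpha$.

For small $s>0$, let $x\in T(o,p)$ and $z\in T(o,q)$ be at distance $s$ from $o$.
The Rauch comparison theorem in a small ball about $o$ gives
\begin{equation}\label{rauch}
|xz|\le d_{\tM}((s,0),(s,\alpha))<2s.
\end{equation}
Hence the curve $\gamma_0$ which follows $T(p,o)$ to $x$, then $T(x,z)$, and then
$T(o,q)$ from $z$ to $q$, is admissible. On the first and last of these pieces, any
shadow must run along a meridian. Its whole angle is therefore swept out by a curve
of length at most $|xz|$ with both ends at height $s$. If this angle exceeded
$\alpha$, then (F1) would contradict \eqref{rauch}. Thus
$\Theta(\gamma_0)\le\alpha$.

Among the admissible curves $\gamma:[0,c]\to M$ with $\Theta(\gamma)\le\alpha$,
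choose one, $\sigma$, with $c$ least. It exists by the Arzel\`a-Ascoli theorem and
Lemma \ref{lsc}. By Lemma \ref{chord} and the minimality of $c$, we have
$|\sigma(t_1)\sigma(t_2)|=t_2-t_1$ whenever $0<t_2-t_1\le\delta(\sigma)$. So
$\sigma$ is a geodesic.
\end{proof}

\begin{rem}\label{agree}
Let $\sigma$ be minimizing with $c<a+b$, and suppose that a minimizing comparison
triangle, with apex angle $\omega_1$, satisfies \eqref{convex}. Its base is a shadow
of $\sigma$, so $\Theta(\sigma)\ge\omega_1$. By (F1), $\Theta(\sigma)\le\omega_1$.
Hence our triangle has the same vertices, and its base is minimizing in $\tM$. The
criteria of \cite{ISU} and \cite{HI}, which we do not reprove, can thus be read as
criteria for widest shadows to be minimizing.
\end{rem}

\section{Realization of taut triangles}

The manifolds in Theorem \ref{realize} will be boundaries of thin bodies around a
slightly enlarged and slightly more curved copy of $\Delta$.

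\begin{proof}[Proof of Theorem \ref{realize}]
Since $\Delta$ is taut, the index form of the base is nonnegative on inward normal
fields vanishing at the ends. A first Dirichlet eigenfunction does not change sign,
so the index form is nonnegative on all normal fields vanishing at the ends. Hence
$\tilde\sigma|_{[0,c']}$ has no conjugate points when $c'<c$. It is also the only
shortest curve in $\Delta$ between its ends, since a second one, followed by the
rest of $\tilde\sigma$, would be a shortest curve with a corner. It suffices to
treat these smaller triangles. So we assume that the base has no conjugate points
and is the unique shortest curve in $\Delta$ from $\tilde p$ to $\tilde q$. The
two meridian sides have the corresponding properties as well.

Choose $R<\ell$ with $\Delta\subset\{r<R\}$. For small $\delta>0$, let
$g_\delta=dr^2+f_\delta^2d\theta^2$ be the smooth metric on $\{r\le R\}$ with
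curvature $K_\delta=K+\delta$. By the implicit function theorem there is a
$g_\delta$-geodesic from $\tilde p$ to $\tilde q$, without conjugate points, which
tends to $\tilde\sigma$ as $\delta\to0$. Let $\Delta_\delta$ be its triangle domain.
We fix $\delta$ and use the metric $g_\delta$ until the last paragraph of the proof.

\begin{ass}\label{disc}
Every neighborhood of $\Delta_\delta$ contains a closed disc $\Omega$, with smooth
strictly convex boundary and $\Delta_\delta\subset\Int\Omega$, which carries a
smooth function $\psi$ with the following properties.
\begin{enumerate}
\item $\psi>0$ in $\Int\Omega$. On $\partial\Omega$ we have $\psi=0$, $d\psi\ne0$
and $\Hess\psi<0$.
\item In $\Int\Omega$ the function $\phi=\sqrt\psi$ satisfies
\begin{equation}\label{phi}
\Hess\phi(X,X)<-K\phi
\end{equation}
for $X=\partial_r$, and at $\tilde o$ for every unit vector $X$.
\end{enumerate}
\end{ass}

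Extend each side of $\Delta_\delta$ a little, keeping it free of conjugate points.
The solution of $j''+K_\delta j=-1$ which vanishes at the new ends is positive
between them. Push the side outward by the normal distance $\lambda j$. The new
curve has inward geodesic curvature $\lambda+O(\lambda^2)$. For small $\lambda>0$
the three curves bound a disc with strictly convex sides and angles less than
$\pi$. Rounding its corners gives $\Omega$.

Let $\omega$ be the apex angle. Let $w$ solve $w''+Kw=-1$ with $w(0)=1$ and
$w'(0)=0$, and put
\[
h=f(r)\cos(\theta-\omega/2)+\mu w(r).
\]
This function is smooth, because $f$ is odd and $w$ is even. Along meridians it
satisfies $h_{rr}+Kh=-\mu$. Since $\omega<\pi$, it is positive on $\Delta_\delta$ for
small $\mu>0$. We fix such a $\mu$ and take $\Omega$ so small that $h>0$ on
$\Omega$. Then $h$ satisfies \eqref{phi}.

Let $\tau$ be the distance from $\partial\Omega$, and $\psi_0=\tau-\tau^2$. On a thin
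collar $\{\tau\le\tau_0\}$ we have $\Hess\psi_0\le-k_0g_\delta$ with $k_0>0$, and so
\[
\Hess\sqrt{\psi_0}\le-\frac{k_0}{2\psi_0}\sqrt{\psi_0}\,g_\delta.
\]
If $\tau_0$ is small, $\sqrt{\psi_0}$ thus satisfies \eqref{phi} for
$0<\tau\le\tau_0$. Choose $A>0$ with $A\sqrt{\psi_0}>2h$ on $\{\tau=\tau_0\}$.
Choose a smooth concave function $\chi$ with $\chi(t)=t$ for $t\le1/2$ and
$\chi(t)=1$ for $t\ge2$. Set
\[
\phi=h\,\chi\bigl(A\sqrt{\psi_0}/h\bigr)
\]
on the collar, and $\phi=h$ elsewhere. The function $(s,t)\mapsto s\chi(t/s)$ is
concave, homogeneous of degree one and nondecreasing in each variable. Hence $\phi$
inherits \eqref{phi}. Near $\partial\Omega$ we have $\phi^2=A^2\psi_0$. This proves
Assertion \ref{disc}.

\medskip
For $\varepsilon>0$ consider the smooth closed hypersurface
\[
M_\varepsilon=\{(x,y)\in\Omega\times\mathbb R^{n-1}:|y|^2=\varepsilon^2\psi(x)\}
\]
with the induced metric. It is diffeomorphic to $S^n$. Let
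$P:M_\varepsilon\to\Omega$ be the projection. Fix a unit vector
$e\in\mathbb R^{n-1}$, let $\Sigma$ be the sheet $\{y=\varepsilon\phi(x)e\}$, and
let $o\in\Sigma$ be the point over $\tilde o$.

\begin{ass}\label{referred}
If $\Omega$ is close enough to $\Delta_\delta$, then $(M_\varepsilon,o)$ is referred
to $(\tM,\tilde o)$ for all small $\varepsilon$.
\end{ass}

Shortest curves in $\Omega$ are geodesics, so $\Omega$ is star-shaped about
$\tilde o$. By \eqref{phi}, the variation of $\phi$ along meridians is uniformly
bounded. Lifting meridians and moving in the fibres of $P$, we get
\begin{equation}\label{dist}
r\circ P\le\rho\le r\circ P+O(\varepsilon)\qquad(n\ge3).
\end{equation}
For $n=2$ the fibres are disconnected, and we must add
$2d(\tilde o,\partial\Omega)$ on the right. This term is as small as we wish. In
either case we may assume that $\rho<R$ and $K(\rho)\le K(r\circ P)+\delta/2$.

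Consider first a collar of $\partial\Omega$ on which $\Hess\psi\le-kg_\delta$ with
$k>0$, and let $k\varepsilon^2\le1$. On $M_\varepsilon$ the function
$H=|y|^2-\varepsilon^2\psi$ satisfies
\begin{gather*}
|\nabla H|^2=\varepsilon^2(4\psi+\varepsilon^2|\nabla\psi|^2),\\
\Hess H\ge|dy|^2+k\varepsilon^2(g_\delta+|dy|^2).
\end{gather*}
Let $s_1,s_2\in[0,1]$ be the eigenvalues of $|dy|^2$ on a plane tangent to
$M_\varepsilon$. By the Gauss equation, the curvature of this plane is at least
\[
K_\delta(1-s_1)(1-s_2)+\frac{k(s_1+s_2)}{4\psi+\varepsilon^2|\nabla\psi|^2}.
\]
Over a thinner collar, independent of the small number $\varepsilon$, this is at
least $K_\delta(r\circ P)$ and hence greater than $K(\rho)$.

The rest of $\Omega$ lies in a compact set $\Omega'\subset\Int\Omega$. Near
$\Omega'$ the metric of $M_\varepsilon$ is the warped product
\[
\bar g+\varepsilon^2\phi^2g_{S^{n-2}},\qquad\bar g=g_\delta+\varepsilon^2d\phi^2,
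\]
and $\bar g\to g_\delta$ smoothly. For $n=2$ the curvature tends uniformly to
$K_\delta$, and we are done. Let $n\ge3$. Take orthonormal vectors $X+V$ and $Y+W$,
split into horizontal and vertical parts. Their plane has curvature
\begin{equation}\label{warp}
\begin{split}
&K_{\bar g}|X\wedge Y|^2
+\frac{1-\varepsilon^2|d\phi|_{\bar g}^2}{\varepsilon^2\phi^2}|V\wedge W|^2\\
&\quad+|W|^2S(X,X)-2\langle V,W\rangle S(X,Y)+|V|^2S(Y,Y),
\end{split}
\end{equation}
where $S=-\phi^{-1}\Hess_{\bar g}\phi$. This is a weighted mean of $K_{\bar g}$, the
eigenvalues of $S$, and a number which tends to $+\infty$.

Suppose that the required bound fails along a sequence $\varepsilon\to0$, at points
whose projections converge to $x\in\Omega'$, where $X+V$ is the terminal tangent
vector of a minimizing geodesic $\gamma_\varepsilon$ from $o$. By \eqref{dist}, the
upper limit of \eqref{warp} is at most $K(r(x))$. If $x=\tilde o$, this contradicts
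\eqref{phi}, which holds there in all directions.

Let $x\ne\tilde o$. By \eqref{dist}, $t-r(P(\gamma_\varepsilon(t)))$ tends to zero
uniformly. Over a neighborhood of $x$, the Hessian of $r\circ P$ is bounded
independently of $\varepsilon$: its horizontal part is $\Hess_{\bar g}r$, its mixed
part is zero, and its vertical part is $\phi^{-1}\langle d\phi,dr\rangle_{\bar g}$
times the metric. So the derivative of $r\circ P\circ\gamma_\varepsilon$ at the end
point tends to $1$. That is, $X\to\partial_r$ and $|V|\to0$. The lower limit of
\eqref{warp} is then at least the value at $x$ of
$\min\{K_\delta,-\phi_{rr}/\phi\}$, which exceeds $K(r(x))$. This contradiction
proves Assertion \ref{referred}.

\medskip
It remains to find the triangle. Let $q\in\Sigma$ lie over $\tilde q$. Let
$p\in\Sigma$ lie over the side $T(\tilde o,\tilde p)$, with $d(o,p)=a$. Then
$P(p)\to\tilde p$ as $\varepsilon\to0$. The retraction $(x,y)\mapsto(x,|y|e)$ onto
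$\Sigma$ does not increase lengths, so there is a geodesic triangle $\triangle opq$
with sides in $\Sigma$. As $\varepsilon\to0$, their projections subconverge, with
their lengths, to shortest curves of $(\Omega,g_\delta)$. By strict convexity these
limits lie in $\Int\Omega$. There $\bar g\to g_\delta$ smoothly, so the angles
converge too.

Finally let $\delta\to0$, taking $\Omega$ ever closer to $\Delta_\delta$. These
shortest curves subconverge smoothly to geodesics in $\Delta$ which are no longer
than the corresponding sides. By uniqueness they are the sides. A diagonal sequence
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hinge}]
Theorem \ref{main2} gives $d(p,q)\le c\le D(a,b,\angle poq)$. Now take a taut
triangle with side lengths $a,b,c$ and apex angle $\omega\in(0,\alpha]$. Theorem
\ref{realize} and upper semicontinuity give
$c\le D'(a,b,\omega)\le D'(a,b,\alpha)$. Triangles with $\omega=0$ have $c=|a-b|$
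and do not affect the supremum. Hence $D\le D'$.
\end{proof}

\section{Taut triangles meeting cut points}

If the base of a minimizing triangle passes through the vertex opposite to
$\tilde o$, its domain is understood to be $\tM^+$.

\begin{lem}\label{inside}
Let $\Delta_1$ be a minimizing triangle with side lengths $a,b,c_1$ and apex angle
$\omega_1$. Let $\Delta$ be a taut triangle with side lengths $a,b,c$ and apex angle
$\omega$. Suppose $c\ge c_1$ and $\omega<\omega_1$. Then both base angles of
$\Delta$ are strictly smaller than the corresponding angles of $\Delta_1$, and
$\Int\Delta_1$ contains a cut point of $\tilde p$.
\end{lem}

\begin{proof}
Let $\eta$ and $\zeta$ be the bases of $\Delta$ and $\Delta_1$. By (F2), $\eta$ is
not minimizing in $\tM$, and so $\omega>0$. Also $c_1\le c<a+b$, so $\zeta$ misses
$\tilde o$. The two bases have different initial directions, since otherwise
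$\zeta\subset\eta$ and $\omega_1\le\omega$.

Suppose that $\zeta$ makes the smaller angle with $T(\tilde p,\tilde o)$. Then it
enters $\Int\Delta$. Since $\omega_1>\omega$, it returns to $\partial\Delta$ at a
first time $t<c_1$. Suppose that $\zeta(t)=(b',\omega)$ with $b'\le b$. The rest of
$\zeta$ has length greater than $b-b'$. So $\zeta|_{[0,t]}$, followed by the meridian
up to $(b,\omega)$, is a curve in $\Delta$ of length less than $c_1$. Otherwise
$\zeta(t)$ is an interior point of $\eta$. Then $\zeta|_{[0,t]}$, followed by the
rest of $\eta$, is a curve in $\Delta$ of length at most $c$ with a corner. Both
cases contradict tautness. This proves the claim at $\tilde p$. Reflecting the
triangles proves it at the other vertex.

It follows that $\eta$ enters $\Int\Delta_1$. It can leave only through an interior
point of $\zeta$, and $\zeta$ is the only minimizing geodesic from $\tilde p$ to such
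a point. Hence the cut point of $\tilde p$ along $\eta$ lies in $\Int\Delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\omega_1$ be the apex angle of the given comparison triangle. If $d(p,q)=a+b$,
then $\angle poq=\omega_1=\pi$, and we use the degenerate triangle of Remark
\ref{trivial}. Otherwise apply Theorem \ref{main1} to the side $T(p,q)$. The apex
angle of the resulting taut triangle is at most $\omega_1$ by (F1), and at least
$\omega_1$ by Lemma \ref{inside}. So this is a minimizing comparison triangle, and it
satisfies \eqref{convex} and \eqref{base}.

Suppose $\angle poq<\omega_1$. Then Theorem \ref{main2} gives a taut triangle with
base length at least $d(p,q)$ and apex angle less than $\omega_1$. This contradicts
Lemma \ref{inside}, and \eqref{apex} follows.
\end{proof}

The use of Sard's theorem in the next proof goes back to Hartman \cite{H}.

\begin{lem}\label{nonmin}
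If $\tilde p$ has a cut point in $\Int(\tM^+)$, then there is a taut triangle with
vertex $\tilde p$ and apex angle in $(0,\pi)$ whose base is not minimizing in $\tM$.
\end{lem}

\begin{proof}
Let $x\in\Int(\tM^+)$ be a cut point, and let $t$ be slightly larger than
$d(\tilde p,x)$. Let $y$ be a point of $\{d(\tilde p,\cdot)\ge t\}$ nearest to $x$.
Then $d(\tilde p,y)=t$. By (F2), $y$ is close to $x$, so $y\in\Int(\tM^+)$. It is a
cut point of $\tilde p$. Indeed, otherwise $T(x,y)$ would arrive at $y$ along the
gradient of $d(\tilde p,\cdot)$, and $x$ would be an interior point of
$T(\tilde p,y)$.

Let $\gamma_\varphi$ be the geodesic from $\tilde p$ with initial angle $\varphi$,
and $\lambda(\varphi)$ its first conjugate time. The function $\lambda$ is smooth
where it is finite. By Sard's theorem we may choose $t$ not to be a critical value
of $\lambda$. We claim that $y$ is then not conjugate to $\tilde p$ along any
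minimizing geodesic.

To see this, let $\lambda(\varphi_0)=t$. The curve
$\kappa(\varphi)=\gamma_\varphi(\lambda(\varphi))$ has velocity
$\lambda'(\varphi)\gamma_\varphi'(\lambda(\varphi))$, which is nonzero near
$\varphi_0$. Up to sign, the covariant derivative of its unit tangent is the
derivative of a nontrivial Jacobi field at a zero. So $\kappa$ is not a geodesic.
Take $\varphi_1$ near $\varphi_0$ with $\lambda(\varphi_1)<t$. Following
$\gamma_{\varphi_1}$ and then $\kappa$, we reach $\kappa(\varphi_0)$ by a curve of
length $t$ which is not a geodesic. Hence $\gamma_{\varphi_0}|_{[0,t]}$ is not
minimizing, and the claim follows.

By (F1) and symmetry, all minimizing geodesics from $\tilde p$ to $y$ lie in
$\tM^+$. Let $\eta$ be the one making the least angle with $T(\tilde p,\tilde o)$.
For small $s\ge0$, let $\Delta_s$ be the model triangle with base
$\eta|_{[0,t+s]}$. By our choice, $\eta|_{[0,t]}$ is the only shortest curve in
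$\Delta_0$ between its ends. The shortest curves in $\Delta_s$ from $\tilde p$ to
$\eta(t+s)$ are therefore geodesics which converge to $\eta|_{[0,t]}$ as $s\to0$.
Since $\exp_{\tilde p}$ is injective near $t\eta'(0)$, they coincide with
$\eta|_{[0,t+s]}$ for small $s$. Thus $\Delta_s$ is taut for small $s>0$, and its
base passes beyond the cut point $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Assume (1). If $\angle poq<\pi$, the base given by Theorem \ref{main2} is minimizing
in $\tM$, and so $d(p,q)\le d(\tilde p,(b,\pi))$ by (F2). For a fixed $T(o,p)$ such
points $q$ are dense, so this inequality holds for all $q$. By the intermediate value
theorem, every $\triangle opq$ has a minimizing comparison triangle. Theorem
\ref{one} now gives (2). Clearly (2) implies (3).

Suppose that (3) holds and (1) fails. Let $\Delta$ be the triangle of Lemma
\ref{nonmin}, and approximate it as in Theorem \ref{realize}. The comparison
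triangles provided by (3) subconverge to a minimizing triangle $\Delta_1$ with the
same side lengths as $\Delta$. At least one angle of $\Delta_1$ does not exceed the
corresponding angle of $\Delta$. However, the base of $\Delta$ is not minimizing, so
$\Delta_1$ has the strictly larger apex angle by (F2). By Lemma \ref{inside}, its
base angles are strictly larger too. This is a contradiction.
\end{proof}

Finally we show that Theorems \ref{main1} and \ref{main2} cannot be merged into one
statement about minimizing $\sigma$, even if all model triangles are allowed.

\begin{exa}\label{tube}
Let $N\ge7$ and $\lambda=N^{-2}$. Take a smooth even function $\phi$ with
$1\le\phi\le N$, $\phi=1$ near $0$, and $\phi(t)=N$ for $|t|\ge\lambda$. Put
$K_0=-\phi''/\phi$. The surface of revolution with curvature $K_0$ has warping
function $\phi(r)\int_0^r\phi^{-2}$. For $r\ge\lambda$ this equals $(r+r_0)/N$, where
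$0\le r_0\le1$.

Let $\chi\ge0$ be smooth, equal to $1$ on $[0,2\lambda]$ and to $0$ on
$[3\lambda,\infty)$. Let $\tM$ have curvature $K=K_0-\delta\chi$, with $\delta>0$
small. Then $f(r)=(r+r_1)/N_1$ for $r\ge3\lambda$, where $(r_1,N_1)$ is close to
$(r_0,N)$. This part of $\tM$ lies on a narrow flat cone.

Let $M=(\mathbb R/3\mathbb Z)\times S^{n-1}$ with the metric
\[
dt^2+\varepsilon^2\phi(t)^2g_{S^{n-1}},\qquad|t|\le3/2,
\]
and let $o=(0,e)$. For small $\varepsilon$ all sectional curvatures are at least
$K_0(|t|)$, and $|t|\le\rho\le|t|+\pi\varepsilon$. So $(M,o)$ is referred to
$(\tM,\tilde o)$ when $\varepsilon$ is small.

The points $o$, $p=(1,e)$ and $q=(-1,e)$ are at mutual distance $1$. The base of a
model triangle with these side lengths stays in $\{r\ge1/2\}$. Unrolling the cone,
we find that its apex angle is
\[
2N_1\arcsin\frac1{2(1+r_1)}\ge\frac{N_1}{1+r_1}>\pi.
\]
Thus no model triangle with these side lengths satisfies \eqref{apex}. The same is
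true after a small motion of $q$ which makes $\angle poq<\pi$.
\end{exa}

\section{Finite topological type and ends}

In this section $\ell=\infty$ and $\Lambda=\sup f'<\infty$. Note that
$\Lambda\ge f'(0)=1$.

\begin{lem}\label{climb}
Suppose that a non-meridian geodesic segment in $\hM$ starts at height $r_0$, with
$r'\le0$ initially, and sweeps out an angle at most $\beta<\pi/(2\Lambda)$. Then
along it
\[
r\le r_0+\frac{\beta f(r_0)}{\cos^2(\Lambda\beta)}.
\]
\end{lem}

\begin{proof}
We may assume that $\theta$ increases. Let $\varphi\in(0,\pi)$ be the angle between
the geodesic and $\partial_r$. Then $\nu=f\sin\varphi\le f(r_0)$ is constant, and
$d\varphi/d\theta=-f'\ge-\Lambda$. Initially $\varphi\ge\pi/2$, so
$\varphi\ge\pi/2-\Lambda\beta$ throughout. Therefore
\[
\frac{dr}{d\theta}=\frac{\nu\cos\varphi}{\sin^2\varphi}
\le\frac{f(r_0)}{\cos^2(\Lambda\beta)}.\qedhere
\]
\end{proof}

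As in \cite{KT}, we compare a critical point of $\rho$ with a nearby ray. Counting
ends by the angles between rays goes back to \cite{A}.

\begin{proof}[Proof of Corollary \ref{finite}]
Let $p\ne o$ be a critical point of $\rho$ in the sense of \cite{GS}. This means
that every direction at $p$ makes an angle at most $\pi/2$ with some $T(p,o)$. We
claim that every $T(o,p)$ makes an angle $\alpha\ge\pi/(2\Lambda)$ with every ray
$\gamma$ from $o$.

Suppose not, and apply Theorem \ref{main2} with $q=\gamma(b)$, $b>a$. Since
\eqref{base} holds for every segment from $o$ to $p$, we have
$\angle\tilde o\tilde p\tilde q\le\pi/2$. In particular the base is not part of a
meridian. Lemma \ref{climb} gives $b\le a+\alpha f(a)/\cos^2(\Lambda\alpha)$, which is
false for large $b$. This proves the claim.

Segments from $o$ to a divergent sequence of points subconverge to a ray. So the
critical points of $\rho$ form a bounded set. By the isotopy lemma (\cite{GS}; see
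\cite[\S2]{KT}), the complement of a large open ball about $o$ is homeomorphic to the
product of its boundary with a half-line. This proves the first statement.

Let $\gamma_1,\gamma_2$ be rays from $o$ to different ends, making an angle
$\alpha$. There is an $R$ such that, for $t>R$, every curve from $\gamma_1(t)$ to
$\gamma_2(t)$ meets $\{\rho\le R\}$. Suppose $\alpha<\pi/\Lambda$, and apply Theorem
\ref{main2} to these two points. By \eqref{convex}, a lowest point of the base has
height at most $R$. It divides the base into two arcs, one of which sweeps out an
angle at most $\alpha/2$. Lemma \ref{climb} then bounds $t$, which is absurd.

Hence rays to different ends give disjoint open balls of radius $\pi/(2\Lambda)$ in
the unit sphere of $T_oM$. Since $\sin(s/\Lambda)\ge\Lambda^{-1}\sin s$ on
$[0,\pi/2]$, each ball has at least $\Lambda^{1-n}$ times the volume of a
hemisphere. So there are at most $2\Lambda^{n-1}$ ends.

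Finally, finite total curvature means that $\int_0^\infty|K|f\,dr<\infty$. Then
$f'=1-\int_0^rKf$ is bounded.
\end{proof}

\end{document}
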